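# Unions of stars do not always give maximum cuts in Kneser graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poljak and Tuza determined the maximum cut of the Kneser graph $K(n,k)$ for $k=2$ and for $n\le(4.3+o(1))k$. In these cases one side of an optimal cut is a union of stars. We show that this description fails, for a suitable $n$, for every $k\ge3$. For large $k$ it fails by a positive proportion of the edges throughout the range $4.38k\le n\le4.48k$.

## 1. Introduction

The *Kneser graph* $K(n,k)$ has the $k$-subsets of $[n]:=\{1,\dots,n\}$ as vertices, two of them being adjacent if they are disjoint. Let $e(n,k)$ be its number of edges. For $U\subset\binom{[n]}k$, let $\operatorname{cut}(U)$ be the number of edges with exactly one end in $U$, and let $\operatorname{mc}(n,k):=\max_U\operatorname{cut}(U)$.

By the Erdős–Ko–Rado theorem [3], stars are largest independent sets of $K(n,k)$. The natural candidates for a side of a maximum cut are therefore the unions of stars
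$$U_m:=\Big\{A\in\tbinom{[n]}k: A\cap[m]\neq\emptyset\Big\}.$$

**Theorem 1** (Poljak and Tuza [6]). *We have $\operatorname{mc}(n,k)=\max_m\operatorname{cut}(U_m)$ if $k=2$, and also if $2k\le n\le(4.3+o(1))k$.*

This 1987 result leaves the question of whether the same formula holds for all $n$ and $k$. To our knowledge, no better cut has been recorded for any Kneser graph. We answer the question in the negative, using the family
$$W:=\Big\{A\in\tbinom{[n]}k: |A\cap[7]|\ge2\Big\}.$$
Our main result shows that the formula fails for every uniformity beyond $2$.

**Theorem 2.** *Let $k\ge3$ and $n=\lceil 40k/9\rceil$. Then $\operatorname{cut}(W)>\operatorname{cut}(U_m)$ for all $m$.*

The failure persists on an interval of ratios $n/k$. In particular, the constant $4.3$ in Theorem 1 cannot be replaced by $4.38$.

**Theorem 3.** *If $k$ is sufficiently large and $4.38k\le n\le4.48k$, then*
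$$\operatorname{mc}(n,k)\ \ge\ \max_m\operatorname{cut}(U_m)+3\cdot10^{-4}\,e(n,k).$$

**Example 1.** The graph $K(14,3)$ is $165$-regular. The two best unions of stars give $\operatorname{cut}(U_2)=17820$ and $\operatorname{cut}(U_3)=17985$. The family $W$ has $182$ members and spans $5950$ edges, so
$$\operatorname{cut}(W)=182\cdot165-2\cdot5950=18130.$$

Since $K(n,k)$ is regular, each side of a maximum cut has the fewest disjoint pairs among families of its size. That minimization problem was studied by Bollobás and Leader [1] and by Das, Gan and Sudakov [2]. The family $W$ is one of the threshold families proposed as candidates in [1]. Our contribution is to show that it gives a larger cut than all the $U_m$ at once.

There is a similar phenomenon for largest *induced* bipartite subgraphs. Frankl and Füredi [4] showed that two majority families can cover more sets than two stars, and Naserasr and Wang [5] recently solved that problem for $n=2k+1$.

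We do not determine $\operatorname{mc}(n,k)$ in the above range, and we do not claim that $W$ is optimal. That problem remains open.

In Section 2 we derive exact formulas for the cuts being compared. In Section 3 we study their limits and prove Theorem 3. In Section 4 we control the errors and prove Theorem 2. None of the cited results is used in the proofs.

## 2. Cuts determined by few points

Assume from now on that $k\ge3$ and $4k\le n\le5k$. Put $a:=n-k$ and $b:=n-2k$, and write $(x)_j:=x(x-1)\cdots(x-j+1)$.

Let $(A,B)$ be a uniformly random ordered pair of disjoint $k$-subsets of $[n]$, and define
$$c(U):=\frac{\operatorname{cut}(U)}{2e(n,k)}=\Pr(A\notin U)-\Pr(A\notin U,\ B\notin U).$$
If $S,T\subset[m]$ are disjoint, with $|S|=i$ and $|T|=j$, then
$$\Pr(A\cap[m]=S)=\frac{(k)_i(a)_{m-i}}{(n)_m},$$
$$\Pr(A\cap[m]=S,\ B\cap[m]=T)=\frac{(k)_i(k)_j(b)_{m-i-j}}{(n)_m}.$$
Summing over the relevant traces, we obtain
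$$c(U_m)=\frac{(a)_m-(b)_m}{(n)_m},\tag{1}$$
$$c(W)=\frac{(a)_7+7k(a)_6-(b)_7-14k(b)_6-42k^2(b)_5}{(n)_7}.\tag{2}$$

**Lemma 1.** *The maximum of $c(U_m)$ is attained at $m=2$ or $m=3$.*

*Proof.* By (1),
$$c(U_{m+1})-c(U_m)=\frac{k\,\big(2(b)_m-(a)_m\big)}{(n)_{m+1}}.$$
Note that $2/3\le b/a\le3/4$. Hence the difference is positive for $m\le1$. For $m\ge3$ it is nonpositive, because $(b)_m\le(3/4)^m(a)_m\le(a)_m/2$. ∎

## 3. Proof of Theorem 3

Let $q:=k/n$, $\alpha:=1-q$ and $\beta:=1-2q$. By (1) and (2), the numbers $c(U_2)$, $c(U_3)$ and $c(W)$ differ by $O(1/n)$, uniformly in $q$, from
$$C_2(q):=2q-3q^2,\qquad C_3(q):=3q-9q^2+7q^3,$$
$$C(q):=\alpha^6(1+6q)-\beta^5(1+10q+18q^2),$$
respectively. Differentiating, we find
$$C'(q)=42q\,\psi(q),\qquad\text{where}\quad\psi(q):=2\beta^4(1+3q)-\alpha^5.$$
We use the following values, truncated after six decimals.

| $q$ | $C$ | $C_2$ | $C_3$ | $\psi$ |
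|---|---|---|---|---|
| 0.2232 | 0.299269 | 0.296945 | 0.299071 | 0.030793 |
| 0.2250 | 0.299758 | 0.298125 | 0.299109 | 0.026964 |
| 0.2284 | 0.300516 | 0.300300 | 0.299104 | 0.019938 |

**Lemma 2.** *On $I:=[0.2232,\,0.2284]$, the function $\psi$ is decreasing, $C$ is increasing, and $C>\max\{C_2,C_3\}+0.00019$.*

*Proof.* On $I$ we have
$$\psi'=5\alpha^4-10\beta^3(1+6q)<1.9-3.7<0.$$
Thus $0.0199<\psi<0.0308$, and so $0.18<C'<0.3$. We also have $C_2'>0.6$ and $C_3'<0.03$ on $I$.

It follows that $C-C_2$ is decreasing and $C-C_3$ is increasing. The last row of the table bounds the first difference, and the first row bounds the second. ∎

If $4.38k\le n\le4.48k$, then $q\in I$. By Lemmas 1 and 2,
$$\operatorname{cut}(W)-\max_m\operatorname{cut}(U_m)\ \ge\ \big(0.00038-O(1/n)\big)\,e(n,k).$$
This proves Theorem 3.

## 4. Proof of Theorem 2

Let $n=\lceil40k/9\rceil$. Then $0\le9n-40k\le8$, so
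$$q=0.225-\delta,\qquad 0\le\delta\le\frac1{5n}.\tag{3}$$
We first bound $c(U_m)$ from above. We then bound $c(W)$ from below, treating $k\ge31$ and $k\le30$ separately.

### 4.1. Upper bounds for unions of stars

**Lemma 3.** *Let $M:=\max_m c(U_m)$. Then $M<0.2996$, except that $M=46/153$ for $k=4$ and $M=3/10$ for $k=9$. If $k\ge31$, then $M<0.2992$.*

*Proof.* By Lemma 1, it suffices to consider $m=2$ and $m=3$. From (1),
$$c(U_2)=C_2(q)+\frac{q(1-3q)}{n-1}\le0.298125+\frac{0.073125}{n-1},$$
since the middle expression is increasing in $q$ on $[0,0.225]$. The right side is below $0.2996$ for $k\ge12$, where $n\ge54$. It is below $0.2992$ for $k\ge31$, where $n\ge138$.

For $k=3,\dots,11$, the values of $c(U_2)$ are
$$\tfrac{27}{91},\quad\tfrac{46}{153},\quad\tfrac{75}{253},\quad\tfrac{35}{117},\quad\tfrac{147}{496},\quad\tfrac{94}{315},\quad\tfrac3{10},\quad\tfrac{59}{198},\quad\tfrac{44}{147}.$$
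Only those for $k=4$ and $k=9$ exceed $0.2996$.

Next, (1) gives
$$c(U_3)=C_3(q)+\frac{nq\,C_3'(q)+2q-2C_3(q)}{(n-1)(n-2)}.$$
Suppose that $k\ge7$, so that $n\ge32$. By (3), $q\in[0.21875,0.225]$. On this interval we have $0.298<C_3<0.29911$ and $C_3''>-9$.

Since $C_3'(0.225)=0.013125$, it follows from (3) that
$$nq\,C_3'(q)\le0.225\,n\,(0.013125+9\delta)\le0.003n+0.405.$$
Moreover $2q-2C_3(q)<-0.14$. Therefore
$$c(U_3)<0.29911+\frac{0.003n+0.27}{(n-1)(n-2)}.$$
The right side decreases with $n$. It is below $0.2996$ at $n=32$ and below $0.2992$ at $n=138$.

For $k=3,4,5,6$, the values of $c(U_3)$ are $\frac{109}{364}$, $\frac{61}{204}$, $\frac{530}{1771}$ and $\frac{35}{117}$. All four are below $0.2996$. ∎

### 4.2. The case when $k\ge31$

Here $\varepsilon:=1/n\le1/138$, and $q\in[0.2232,0.225]$ by (3).

**Lemma 4.** *We have $c(W)\ge C(q)$.*

*Proof.* Consider the expansions
$$\begin{aligned}
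(x)_7&=x^7-21x^6+175x^5-735x^4+\cdots,\\
(x)_6&=x^6-15x^5+85x^4-225x^3+\cdots,\\
(x)_5&=x^5-10x^4+35x^3-\cdots.
\end{aligned}$$
For $x\ge7$, their partial sums are alternately upper and lower bounds. This follows from the Bonferroni inequalities applied to $\prod_i(1-i/x)$.

In (2), keep four terms of $(a)_7$ and $(a)_6$, and three terms of each of the other falling factorials. This gives
$$c(W)\ge\frac{C-D\varepsilon+E\varepsilon^2-H\varepsilon^3}{1-21\varepsilon+175\varepsilon^2},$$
where
$$\begin{aligned}
D&:=21(\alpha^6-\beta^6)+105q\alpha^5-210q\beta^5-420q^2\beta^4,\\
E&:=175(\alpha^5-\beta^5)+595q\alpha^4-1190q\beta^4-1470q^2\beta^3,\\
H&:=735\alpha^4+1575q\alpha^3.
\end{aligned}$$
It is thus enough to show that
$$(21C-D)+(E-175C)\varepsilon-H\varepsilon^2\ge0.\tag{4}$$

Expanding and using Lemma 2, we have
$$21C-D=21q(6q-1)\psi(q)>21\cdot0.2232\cdot0.3392\cdot0.0269>0.0427.$$
For the other two coefficients we estimate each term separately, using $0.775\le\alpha\le0.7768$, $\beta\le0.5536$ and $C<0.29976$. We obtain $H<434$ and
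$$E-175C>48.92-9.10+47.90-25.15-12.63-52.46>-2.6.$$
The left side of (4) therefore exceeds $0.0427-2.6/138-434/138^2$, which is positive. ∎

By Lemmas 2, 3 and 4,
$$c(W)\ge C(q)\ge C(0.2232)>0.2992>M.$$

### 4.3. The case when $3\le k\le30$

In the remaining cases we evaluate (2). In the table below, $L$ is an integer with $c(W)>L/10^4$.

| $k$ | $n$ | $L$ | $k$ | $n$ | $L$ | $k$ | $n$ | $L$ | $k$ | $n$ | $L$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 3 | 14 | 3018 | 10 | 45 | 3001 | 17 | 76 | 3000 | 24 | 107 | 2999 |
| 4 | 18 | 3020 | 11 | 49 | 3005 | 18 | 80 | 3002 | 25 | 112 | 2996 |
| 5 | 23 | 3001 | 12 | 54 | 2999 | 19 | 85 | 2999 | 26 | 116 | 2999 |
| 6 | 27 | 3009 | 13 | 58 | 3003 | 20 | 89 | 3001 | 27 | 120 | 3001 |
| 7 | 32 | 2997 | 14 | 63 | 2997 | 21 | 94 | 2998 | 28 | 125 | 2998 |
| 8 | 36 | 3004 | 15 | 67 | 3001 | 22 | 98 | 3000 | 29 | 129 | 3000 |
| 9 | 40 | 3008 | 16 | 72 | 2996 | 23 | 103 | 2997 | 30 | 134 | 2997 |

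In every case $c(W)>0.2996$. For the two exceptions in Lemma 3, we have $c(W)>0.302>46/153$ when $k=4$, and $c(W)>0.3008>3/10$ when $k=9$. Hence $c(W)>M$ throughout, and Theorem 2 follows.

## References

1. B. Bollobás and I. Leader, Set systems with few disjoint pairs, *Combinatorica* 23 (2003), 559–570.
2. S. Das, W. Gan and B. Sudakov, The minimum number of disjoint pairs in set systems and related problems, *Combinatorica* 36 (2016), 623–660.
3. P. Erdős, C. Ko and R. Rado, Intersection theorems for systems of finite sets, *Quart. J. Math. Oxford* (2) 12 (1961), 313–320.
4. P. Frankl and Z. Füredi, Extremal problems concerning Kneser graphs, *J. Combin. Theory Ser. B* 40 (1986), 270–284.
5. R. Naserasr and L. Wang, A unified perspective on the Erdős–Ko–Rado and Kneser–Lovász theorems, arXiv:2612.42004.
6. S. Poljak and Zs. Tuza, Maximum bipartite subgraphs of Kneser graphs, *Graphs Combin.* 3 (1987), 191–199.
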